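\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BS}{\textnormal{BS}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\FV}{\textnormal{FV}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lk}{(\mathcal{L}_k)}

\begin{document}

\title[Baumslag-Solitar groups and Euclidean fillings]{Baumslag-Solitar groups in groups with Euclidean filling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed every Baumslag-Solitar group, without distortion, in a group whose Dehn function is quadratic and whose filling functions are Euclidean up to any prescribed dimension. We determine the least cohomological dimension of such a group. We also obtain embeddings with the same filling bounds for all finitely generated groups acting on locally finite trees with virtually polycyclic stabilizers, and for all finitely generated solvable linear groups over $\Q$. For the latter the derived length is preserved.
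\end{abstract}

\maketitle

\section{Introduction}

The {\it Dehn function} of a finitely presented group records the area needed to fill loops of a given length. A group in which loops are hard to fill may well lie in a group in which they are easy to fill. By \cite{BORS}, a finitely generated group lies in a group with polynomial Dehn function exactly when its word problem is in NP; see \cite{Wagner} for recent general estimates. The basic test cases for sharp bounds are the Baumslag-Solitar groups
$$\BS(m,n)=\langle a,t\,|\;ta^mt^{-1}=a^n\rangle,\qquad mn\neq 0.$$
None of them lies in a hyperbolic group, so a quadratic bound is the best one can hope for. For $\BS(1,n)$, Arzhantseva and Osin \cite{AO} found a metabelian overgroup with at most cubic Dehn function, and Cornulier and Tessera \cite{CT} found one with quadratic Dehn function. The overgroup in \cite{CT} is a group of matrices. No such group can contain $\BS(m,n)$ when $1$, $|m|$ and $|n|$ are distinct, because $\BS(m,n)$ is then not residually finite \cite{Meskin}.

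We treat all Baumslag-Solitar groups, and fillings of every dimension. Let $k\ge 1$ and let $H$ be of type $\mathrm{F}_{k+1}$, so that it acts freely and cocompactly on a $k$-connected simplicial complex. For $1\le j\le k$, let $\FV^{j+1}(v)$ be the least number $w$ such that every integral $j$-cycle of $\ell^1$-norm $\le v$ bounds an integral chain of norm $\le w$. We call $H$ {\it $k$-Euclidean} if it is of type $\mathrm{F}_{k+1}$, its Dehn function is at most quadratic, and
$$\FV^{j+1}(v)=O\big(v^{(j+1)/j}\big)\qquad\text{for }1\le j\le k.$$
If $|m|=|n|$, then $\BS(m,n)$ is virtually the product of a free group with $\Z$, and is itself $k$-Euclidean for all $k$.

\begin{thmm}\label{main}
Let $|m|\neq|n|$, let $k\ge1$, and let $p_1,\dots,p_k$ be distinct primes not dividing $mn$. The group
$$H_k=\langle a,t,s_1,\dots,s_k\,|\;ta^mt^{-1}=a^n,\ s_ias_i^{-1}=a^{p_i},\ [t,s_i],\ [s_i,s_j]\rangle$$
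is $k$-Euclidean and contains $\BS(m,n)$ as an undistorted subgroup. It has a finite classifying space of dimension $k+2$, and it is metabelian if $|m|=1$ or $|n|=1$.
\end{thmm}

The filling bounds are attained, since $H_k$ retracts onto $\Z^{k+1}$. For instance, $\BS(2,3)$ lies in the group
$$\langle a,s,t\,|\;ta^2t^{-1}=a^3,\ sas^{-1}=a^5,\ [s,t]\rangle,$$
whose Dehn function is quadratic. The dimension in Theorem \ref{main} cannot be lowered, even if we only ask for polynomial bounds.

\begin{thmm}\label{sharp}
Let $k\ge 1$, and let $H$ be a group of type $\mathrm{F}_{k+1}$ for which $\FV^2,\dots,\FV^{k+1}$ are polynomially bounded. If $H$ contains $\BS(m,n)$ with $|m|\ne|n|$, then its rational cohomological dimension is at least $k+2$.
\end{thmm}

In dimension two this obstruction goes back to Gersten \cite{Gersten}. The first theorem extends to much larger classes of groups, though we then make no claim about distortion.

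\begin{thmm}\label{trees}
Let $G$ be a finitely generated group acting on a locally finite tree with virtually polycyclic stabilizers. For every $k$, the group $G$ embeds in a $k$-Euclidean group.
\end{thmm}

This covers the generalized Baumslag-Solitar groups of every rank. The next theorem shows that the metabelian overgroups of $\BS(1,n)$ have analogues in every derived length.

\begin{thmm}\label{solv}
Let $G$ be a finitely generated solvable linear group over $\Q$. For every $k$, the group $G$ embeds in a $k$-Euclidean solvable group of the same derived length, which can be chosen polycyclic if $G$ is polycyclic.
\end{thmm}

Euclidean bounds below the rank are known for arithmetic lattices \cite{LY}, and were recently obtained for $S$-arithmetic groups \cite{SA}. These provide overgroups for finitely generated linear groups over $\Q$. However, they are residually finite and not solvable, so they yield none of the statements above.

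Our method combines the common contractions of \cite{CT} with the technique by which Young \cite{Young} filled spheres in $\mathrm{Sol}_{2n+1}$; he suggested applying it to metabelian groups. When $|m|=1$, the group $H_k$ acts on a horosphere, and its filling bounds can also be derived from the work of Link \cite{Link}. Remark \ref{credit} gives further comparisons.

\medskip

We fall short of a single overgroup that works for all $k$. When $|m|\neq|n|$, Theorem \ref{sharp} shows that such an overgroup of $\BS(m,n)$ cannot have finite rational cohomological dimension. Nor can it be solvable, or linear in characteristic zero, as such groups have finite virtual cohomological dimension once they are of type $\mathrm{F}_\infty$ \cite{Kro}. We do not know whether an infinite-dimensional one exists.

\subsection*{Organisation}
Section \ref{ConsSection} describes the geometry of $H_k$ and reduces Theorem \ref{main} to a statement about level sets. This statement is a case of Theorem \ref{fibre}, on fibre products, which is presented in Section \ref{GenSection}. Section \ref{RedSection} reduces the filling of spheres to that of simplices, and Section \ref{ProofSection} proves the results of Section \ref{GenSection}. Theorems \ref{trees} and \ref{solv} are proved in Section \ref{AppSection}, and Theorem \ref{sharp} in Section \ref{SharpSection}.


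\section{Construction of the overgroup}\label{ConsSection}

We shall measure fillings by their Lipschitz constants. The cube $I^d=[0,1]^d$ and all finite products carry the maximum metric, and compactly generated locally compact groups carry word metrics. A map $f$, possibly discontinuous, is {\it $(L,c)$-Lipschitz} if $d(f(x),f(y))\le L\,d(x,y)+c$ for all $x,y$.

A nonempty metric space $Z$ has {\it Property $\Lk$} if for every $c$ there is a constant $C$ such that, for $1\le d\le k+1$ and $L\ge1$, every $(L,c)$-Lipschitz map $f:\partial I^d\to Z$ extends to a $(CL,C)$-Lipschitz map $I^d\to Z$. This is a coarse form of Lipschitz $k$-connectivity. It is enough to find a map at uniformly bounded distance from $f$ on $\partial I^d$, since the boundary values can then be reset. Hence $\Lk$ is a quasi-isometry invariant. It also passes to finite products and to Lipschitz retracts. The case $d=1$ says that $Z$ is quasi-isometric to a geodesic space, so that the \v{S}varc-Milnor lemma applies to it.

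\begin{prop}\label{euclid}
Let $k\ge1$ and let $H$ be a finitely generated group with Property $\Lk$. Suppose that $H$ embeds quasi-isometrically in a finite product of trees, Euclidean buildings and nonpositively curved symmetric spaces. Then $H$ is $k$-Euclidean.
\end{prop}

\begin{proof}
A relation of length $\ell$ gives an $(O(\ell),1)$-Lipschitz map $\partial I^2\to H$. Restricting its extension to the grid of mesh $1/\ell$ decomposes it into $O(\ell^2)$ relations of bounded length.

A sphere of dimension $\le k$ in the Rips complex of $H$ at scale $r$ gives an $(L,2r)$-Lipschitz map to $H$, for some $L$. Restricting its extension to the vertices of a fine triangulation contracts the sphere at a scale depending only on $r$. By Brown's criterion \cite{Brown}, $H$ is of type $\mathrm{F}_{k+1}$.

Let $Y$ be a $k$-connected simplicial complex with a free cocompact action of $H$, equipped with its path metric. We claim that for $d\le k+1$ every $L$-Lipschitz map $\partial I^d\to Y$ has an $O(L)$-Lipschitz extension to $I^d$. Finite polyhedra are Lipschitz neighbourhood retracts in Euclidean space. This proves the claim for small $L$. Together with cocompactness and the Arzel\`a-Ascoli theorem, it proves the claim for $L$ in any bounded range. For large $L$, use $\Lk$ to define the extension on the vertices of the grid of mesh $1/\lceil L\rceil$. Then apply the bounded case to the rescaled cells, in order of dimension.

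Thus $Y$ is Lipschitz $k$-connected. It also has finite Nagata dimension: at bounded scales by cocompactness, and at large scales because products as in the statement have finite Nagata dimension \cite{LS}. By \cite[Corollary~1.2]{BWY}, in a complete metric space with these two properties, every integral $j$-cycle of mass $v$, with $1\le j\le k$, bounds an integral current of mass $O(v^{(j+1)/j})$. The Federer-Fleming deformation theorem (see the appendix of \cite{BWY}) turns this current into a simplicial chain.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{main}}]
We allow $k=0$ in the construction, so that $H_0=\BS(m,n)$. Set $R=\Z[1/p_1\cdots p_k]$. The generators $a,s_1,\dots,s_k$ and the relations among them present the group $B=R\rtimes\Z^k$. It is obtained from $\Z$ by $k$ ascending HNN extensions, so it has a finite classifying space of dimension $k+1$.

The subgroups $mR\rtimes\Z^k$ and $nR\rtimes\Z^k$ are isomorphic to $B$ and have indices $|m|$ and $|n|$. The group $H_k$ is the HNN extension identifying them. It therefore has a finite classifying space of dimension $k+2$, and its Bass-Serre tree $T$ is locally finite. If $|m|=1$ or $|n|=1$, the normal closure of $a$ is an ascending union of copies of $R$, so $H_k$ is metabelian. Since $\Z\cap mR=m\Z$ and $\Z\cap nR=n\Z$, Britton's lemma shows that $H_0$ embeds in $H_k$ and that its tree embeds in $T$.

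Let $e:H_k\to\Z$ be the exponent sum of $t$. Map $H_k$ to the affine group of $\Q$ by
$$a:x\mapsto x+1,\qquad t:x\mapsto\frac nm x,\qquad s_i:x\mapsto p_ix,$$
and let $\lambda(g)$ be the slope of $g$. We get isometric actions on $k+2$ spaces, each with a height function, which we extend affinely over the edges in the case of a tree.
\begin{itemize}
\item On $T$, give the vertex $gB$ the height $-e(g)\log|n/m|$.
\item On the hyperbolic upper half-plane $\mathbf{H}^2$, give $z$ the height $\log\operatorname{Im}z$. Maps of negative slope act through $\bar z$. The element $g$ adds $\log|\lambda(g)|$ to heights.
\item On the tree $T_i$ of closed balls of $\Q_{p_i}$, let the height of a ball be the logarithm of its radius. The element $g$ adds $\log|\lambda(g)|_{p_i}$ to heights.
\end{itemize}
As no $p_i$ divides $mn$, we have
$$\log|\lambda(g)|+\sum_i\log|\lambda(g)|_{p_i}=e(g)\log|n/m|.$$
So $H_k$ preserves the set
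$$Z\subset T\times\mathbf{H}^2\times T_1\times\dots\times T_k$$
on which the heights add up to zero. We give $Z$ the restricted metric.

The action on $Z$ is proper and cocompact. Indeed, $Z$ fibres over the locally finite complex $T\times\prod T_i$, and the fibres are horocycles. Since $R$ is dense in $\prod\Q_{p_i}$, the group $H_k$ is transitive on the vertices of this complex. The stabilizer of the vertex $(B,\Z_{p_1},\dots,\Z_{p_k})$ is $\langle a\rangle$, which acts properly and cocompactly on its fibre.

Each of the $k+2$ factors is a CAT(0) space. Each of its points lies on a line which can be parametrized by height, with a uniform Lipschitz constant. By Corollary \ref{level} below, $Z$ has Property $\Lk$. So $H_k$ is quasi-isometric to $Z$, and for $k\ge1$ Proposition \ref{euclid} shows that it is $k$-Euclidean.

Finally, the case $k=0$ shows that the orbit map of $H_0$ in $T\times\mathbf{H}^2$ is a quasi-isometric embedding. It extends to the orbit map of $H_k$, which is Lipschitz. Hence $H_0$ is undistorted in $H_k$.
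\end{proof}


\section{A general criterion and its consequences}\label{GenSection}

Let $B,X_1,\dots,X_s$ be metric spaces and let $\kappa\ge1$. For each $i$, let $Z_i\subset B\times X_i$ be a nonempty union of graphs of $\kappa$-Lipschitz maps $B\to X_i$. For $J\subset\{1,\dots,s\}$, form the fibre product
$$Z_J=\big\{(b,(x_i)_{i\in J})\;:\;(b,x_i)\in Z_i\text{ for all }i\in J\big\},$$
with the restricted metric.

\begin{thm}\label{fibre}
Let $k\ge0$. If $Z_J$ has Property $\Lk$ whenever $|J|\le k+1$, then so does $Z_{\{1,\dots,s\}}$.
\end{thm}

\begin{cor}\label{level}
Let $X_1,\dots,X_s$ be \textnormal{CAT(0)} spaces with Lipschitz functions $h_i:X_i\to\R$. Suppose that every point of $X_i$ lies in the image of a $\kappa$-Lipschitz section $\R\to X_i$ of $h_i$. If $s\ge k+2$, the level set $\{\sum h_i(x_i)=0\}$ in $\prod X_i$ has Property $\Lk$.
\end{cor}

An element $q$ {\it contracts} a locally compact group $U$ if $q^nuq^{-n}\to1$ as $n\to+\infty$, uniformly on compact subsets of $U$.

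\begin{cor}\label{contract}
Let $\Lambda$ be a compactly generated locally compact group with Property $\Lk$, acting continuously by automorphisms on locally compact groups $U_1,\dots,U_s$. Suppose that for every set $J$ of at most $k+1$ indices, some central element of $\Lambda$ contracts $U_i$ for all $i\in J$. Then $(\prod U_i)\rtimes\Lambda$ is compactly generated and has Property $\Lk$.
\end{cor}

For the groups considered in \cite{CT}, the hypothesis is also necessary.

\begin{prop}\label{converse}
Let a finitely generated abelian group $A$ act by scalars on local fields $V_1,\dots,V_s$, each of which is contracted by some element. Then $(\prod V_i)\rtimes A$ has Property $\Lk$ if and only if any $k+1$ or fewer of the $V_i$ have a common contraction.
\end{prop}

\begin{rem}\label{credit}
Corollary \ref{level} generalizes the theorem of Link on horospheres in products of Hadamard spaces \cite{Link}. Carter and Forester \cite{CF} bounded the Dehn function of level sets in a product of three cube complexes covered by monotone lines. In Theorem \ref{main}, the height on $T$ is not a multiple of a Busemann function unless $\BS(m,n)$ is solvable. The case $k=1$ of Corollary \ref{contract} contains the quadratic bound of \cite[Theorem~3.1]{CT}; see \cite{CT2} for the Dehn functions of more general solvable groups. For $\mathrm{Sol}_{2n+1}$ the corollary is due to Young \cite{Young}.
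\end{rem}


\section{Reduction to simplices}\label{RedSection}

Proposition \ref{simplices} below shows that it suffices to fill simplices. In dimension two this is the trick of Gromov \cite{Gromov} used in \cite{CT}, and its higher-dimensional form is due to Young \cite{Young}. We give a proof suited to our coarse setting. From now on, the constant $C$ may change from line to line.

Embed the metric space $Z$ isometrically in $E=\ell^\infty(Z)$, and write $N_r(A)$ for the closed $r$-neighbourhood of $A\subset Z$ in $E$. Recall that a Lipschitz map from a subset of a metric space to $E$ extends to the whole space with the same constant. Note also that an $L$-Lipschitz map to $N_r(A)$ is within distance $r+1$ of an $(L,2r+2)$-Lipschitz map to $A$.

\begin{lem}\label{extend}
Suppose that $A\subset Z$ has Property $\Lk$. For $d\le k+1$ and $L\ge1$, every $L$-Lipschitz map $f:\partial I^d\to N_r(A)$ has a $CL$-Lipschitz extension $I^d\to N_C(A)$. Here $C$ depends only on $r$ and on the constants in $\Lk$.
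\end{lem}

\begin{proof}
There is a $(CL,C)$-Lipschitz map $g:I^d\to A$ within distance $r+1$ of $f$ on the boundary. Let $F\subset I^d$ be a maximal set of points at distance $\ge 1/L$ from each other and from $\partial I^d$. The map equal to $f$ on $\partial I^d$ and to $g$ on $F$ is $CL$-Lipschitz, because the separation absorbs the additive errors. Extend it to a $CL$-Lipschitz map $I^d\to E$. Every point is within $1/L$ of $F\cup\partial I^d$, so the image lies in $N_C(A)$.
\end{proof}

We write $\tau^0$ for the vertex set of a cell $\tau$, and give every simplex its standard metric.

\begin{lem}\label{carrier}
Let $P$ be a subcomplex of dimension $\le k+1$ of a finite product of simplicial complexes, and let $f$ map its vertices to $Z$. Suppose that each cell $\tau$ is given a set $Z^\tau$ with $f(\tau^0)\subset Z^\tau\subset Z$. Suppose that $Z^{\tau'}\subset Z^\tau$ when $\tau'$ is a face of $\tau$, and that the $Z^\tau$ have Property $\Lk$ with uniform constants. Then $f$ extends to a map $P\to E$ which sends each cell $\tau$ into $N_C(Z^\tau)$ with Lipschitz constant at most $C(1+\diam f(\tau^0))$.
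\end{lem}

\begin{proof}
The cells have finitely many shapes, and each is bilipschitz homeomorphic to a cube. In dimension $\ge2$, a map on the boundary of a cell which is $L$-Lipschitz on each face is $CL$-Lipschitz. So we can apply Lemma \ref{extend} to the cells in order of dimension.
\end{proof}

For a set $S$, let $\Delta(S)$ be the simplicial complex whose simplices are all the nonempty finite subsets of $S$.

\begin{prop}\label{simplices}
Suppose that there is a map $\Omega$ from the $(k+1)$-skeleton of $\Delta(Z)$ to $N_C(Z)$ which is the identity on vertices and is $C(1+\diam\sigma^0)$-Lipschitz on each simplex $\sigma$. Then $Z$ has Property $\Lk$.
\end{prop}

\begin{proof}
Let $f:\partial I^d\to Z$ be $(L,c)$-Lipschitz, and set
$$h(x)=\frac1{2L}+d(x,\partial I^d).$$
Tile $I^d$ by the maximal dyadic cubes $Q$ whose side $\ell_Q$ satisfies $2\ell_Q\le\min_Qh$. The parent of such a cube fails this inequality, and $h$ is $1$-Lipschitz. Hence $2\ell_Q\le h<6\ell_Q$ on $Q$. In particular $L\ell_Q\ge1/12$, and the sides of two cubes that meet have ratio at most $2$.

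Triangulate the tiling by induction on dimension, coning off from its centre each face that is not subdivided by smaller cubes. The vertices in $Q$ belong to $(\ell_Q/4)\Z^d$. So, after rescaling by $1/\ell_Q$, the simplices in $Q$ have finitely many possible shapes.

For each vertex $x$, choose a nearest point $x'\in\partial I^d$ and set $z_x=f(x')$. If $x,y\in Q$, then $d(x',y')\le13\ell_Q$, whence
$$1+d(z_x,z_y)\le 1+c+13L\ell_Q\le CL\ell_Q.$$
Compose the simplicial map $x\mapsto z_x$ with $\Omega$. The result is $CL$-Lipschitz on each simplex, and hence on $I^d$. It agrees with $f$ at the boundary vertices, and the cubes meeting the boundary have side $\le1/(4L)$. So it is at bounded distance from $f$ on $\partial I^d$. Moving it a bounded distance into $Z$ completes the proof.
\end{proof}

For example, every CAT(0) space has Property $\Lk$ for all $k$. Order its points, and define $\Omega$ on a simplex as the geodesic cone from the first vertex over the opposite face. The Lipschitz bound follows from convexity of the metric.


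\section{Proof of Theorem \ref{fibre} and its consequences}\label{ProofSection}

\begin{proof}[{\rm\bf Proof of Theorem \ref{fibre}}]
Write $Z=Z_{\{1,\dots,s\}}$. Let $\Sigma_i$ be the set of $\kappa$-Lipschitz maps $B\to X_i$ with graph in $Z_i$, and let $P$ be the $(k+1)$-skeleton of
$$\Delta(B)\times\Delta(\Sigma_1)\times\dots\times\Delta(\Sigma_s).$$
Its vertices are mapped onto $Z$ by
$$f(b,\sigma_1,\dots,\sigma_s)=(b,\sigma_1(b),\dots,\sigma_s(b)).$$

For a cell $\tau=\tau_0\times\dots\times\tau_s$ of $P$, let $J(\tau)$ be the set of $i\ge1$ with $\dim\tau_i>0$. It has at most $k+1$ elements. For the other $i\ge 1$, the factor $\tau_i$ is a single map $\sigma_i$. Set
$$Z^\tau=\{(b,x_1,\dots,x_s)\in Z\;:\;x_i=\sigma_i(b)\text{ for all }i\notin J(\tau)\}.$$
These sets increase with $\tau$ and contain $f(\tau^0)$. The projection $Z^\tau\to Z_{J(\tau)}$ is a $\kappa$-bilipschitz bijection, so they have Property $\Lk$ uniformly. We extend $f$ to $P$ by Lemma \ref{carrier}.

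Next we map simplices into $P$, using the Alexander-Whitney diagonal. Given a point $t=(t_0,\dots,t_j)$ of the standard simplex $\Delta^j$, cut $[0,s+1]$ into consecutive intervals $I_0,\dots,I_j$ of lengths $(s+1)t_0,\dots,(s+1)t_j$. For $0\le i\le s$, let $\alpha_i(t)\in\Delta^j$ have as coordinates the lengths of the sets $I_l\cap[i,i+1]$. The smallest face containing $\alpha_i(t)$ has dimension equal to the number of cut points in $(i,i+1)$. There are at most $j$ cut points in all. So $\alpha=(\alpha_0,\dots,\alpha_s)$ is a piecewise linear map from $\Delta^j$ to the $j$-skeleton of $(\Delta^j)^{s+1}$. These maps commute with order-preserving inclusions of faces.

Order $Z$ totally, and choose a vertex of $P$ above each point of $Z$. Let $z_0<\dots<z_j$ be points of $Z$ with $j\le k+1$, forming a set of diameter $D$. Let $(b_l,\sigma_{1,l},\dots,\sigma_{s,l})$ be the vertex above $z_l$. The simplicial maps $l\mapsto b_l$ and $l\mapsto\sigma_{i,l}$ send the $j$-skeleton of $(\Delta^j)^{s+1}$ to $P$. Define $\Omega$ on the simplex $[z_0,\dots,z_j]$ by applying $\alpha$, then this map, then $f$. The definitions agree on common faces, and $\Omega$ is the identity on vertices.

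The vertices of $P$ that occur have the form $(b_{l_0},\sigma_{1,l_1},\dots,\sigma_{s,l_s})$. The point $\sigma_{i,l_i}(b_{l_0})$ is within $\kappa D$ of $\sigma_{i,l_i}(b_{l_i})$, which is the $X_i$-coordinate of $z_{l_i}$. So $f$ sends all these vertices within $(\kappa+1)D$ of $z_0$. It follows that $\Omega$ is $C(1+D)$-Lipschitz on $[z_0,\dots,z_j]$, and Proposition \ref{simplices} applies.
\end{proof}

\begin{proof}[{\rm\bf Proof of Corollary \ref{level}}]
Take $B=\{b\in\R^s:\sum b_i=0\}$ and $Z_i=\{(b,x):h_i(x)=b_i\}$. The set $Z_i$ is the union of the graphs of the maps $b\mapsto\gamma(b_i)$, where $\gamma$ ranges over the $\kappa$-Lipschitz sections of $h_i$. If $|J|\le k+1<s$, then $Z_J$ is bilipschitz equivalent to $\R^{s-|J|-1}\times\prod_{i\in J}X_i$, which has Property $\Lk$. The full fibre product is bilipschitz equivalent to the level set.
\end{proof}

\begin{proof}[{\rm\bf Proof of Corollary \ref{contract}}]
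Suppose first that a single central element $q$ contracts $U=\prod U_i$. Let $W$ be a compact symmetric neighbourhood of $1$ in $U$, and let $S\ni1$ be a compact symmetric generating set of $\Lambda$. Replacing $q$ by a power, we may assume that
$$q\,(W\cdot\mu W\mu^{-1})\,q^{-1}\subset W\qquad\text{for all }\mu\in S.$$
Then $W\cup S$ generates $U\rtimes\Lambda$, and conjugation by $q$ maps this set into itself. So right multiplication by $q^{-1}$ is $1$-Lipschitz. Moreover, if $u\lambda$ has length $\le n$, with $u\in U$ and $\lambda\in\Lambda$, then $q^nuq^{-n}\in W$. This follows from the displayed inclusion by induction on $n$, multiplying on the left by one generator at a time.

Let $f:\partial I^d\to U\rtimes\Lambda$ be $(L,c)$-Lipschitz. After a translation, its values have length at most $n=\lceil L+c\rceil$. Write $f(x)=\lambda(x)u(x)$. Applying the above to $f(x)^{-1}$ gives $q^nu(x)q^{-n}\in W$. Hence $f(x)q^{-n}$ is within distance $1$ of $\lambda(x)q^{-n}$. On a collar $\partial I^d\times[0,1]$, use the $(CL,C)$-Lipschitz map
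$$(x,t)\mapsto f(x)q^{-\lfloor nt\rfloor}.$$
On the remaining cube, use a filling in $\Lambda$ of the $(L,c)$-Lipschitz map $x\mapsto\lambda(x)q^{-n}$. This proves $\Lk$ in the first case.

In general, take $B=\Lambda$ and $X_i=U_i\rtimes\Lambda$. Let $Z_i$ be the union of the graphs of the maps $\lambda\mapsto u\lambda$, for $u\in U_i$. As a set, $Z_J$ is the compactly generated group $G_J=(\prod_{i\in J}U_i)\rtimes\Lambda$. The two left-invariant metrics on it are bilipschitz equivalent. Indeed, the projections of $G_J$ onto $B$ and the $X_i$ are Lipschitz, and
$$\Big|\Big(\prod_{i\in J}u_i\Big)\lambda\Big|\le|\lambda|+\sum_{i\in J}\big(|u_i\lambda|+|\lambda|\big).$$
The first case applies to $G_J$ when $|J|\le k+1$, and Theorem \ref{fibre} concludes.
\end{proof}

\begin{proof}[{\rm\bf Proof of Proposition \ref{converse}}]
Sufficiency is a case of Corollary \ref{contract}. Suppose that the group has Property $\Lk$ but that the condition fails. Passing to a retract, we may assume that $s\le k+1$ and that $V_1,\dots,V_s$ form a minimal family with no common contraction.

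For a large integer $L$, choose $u_i\in V_i$ of absolute value comparable to $e^L$. Its word length is $O(L)$. Apply Lemma \ref{carrier} to $\partial I^s$, using cosets of the groups $G_J$ with $|J|<s$. We get a $(CL,C)$-Lipschitz map on $\partial I^s$ whose $V_i$-coordinate is $0$ on the face $x_i=0$ and $u_i$ on the face $x_i=1$. Extend it by $\Lk$ and restrict it to the grid of mesh $1/L$.

If a vertex maps to $(v,\lambda)$, colour it by an index $i$ for which $\lambda$ acts on $V_i$ with absolute value $\le1$. There is such an index, since $\lambda^{-1}$ is not a common contraction. Between a vertex of colour $i$ and any vertex at distance $1/L$, the $V_i$-coordinate changes by at most $C$. By the Hex theorem \cite{Gale}, for some $i$ a path of colour $i$ with such steps joins the faces $x_i=0$ and $x_i=1$. Thus $e^L\le C(L+1)^s$, which is false for large $L$.
\end{proof}


\section{Proof of Theorems \ref{trees} and \ref{solv}}\label{AppSection}

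Both proofs lead to groups of the following kind. Let $K$ be a number field, $S$ a finite set of at least $k+2$ places containing the archimedean ones, and $\OO$ the ring of $S$-integers. Let $U\subset\GL_r$ be a unipotent $K$-group. Recall that $U(\OO)$ is a cocompact lattice in $U_S=\prod_{v\in S}U(K_v)$.

\begin{lem}\label{arith}
Let $\Lambda=\Lambda'\times\OO^\times$, where $\Lambda'$ is a compactly generated locally compact group quasi-isometric to the product of a tree and a Euclidean space. Let $\Lambda$ act on $U$ by conjugation, through a homomorphism to $\GL_r(K)$ with open kernel. Suppose that $\eta\in\OO^\times$ multiplies each entry of $u-1$, for $u\in U$, by a fixed positive power of $\eta$. Then every finitely generated group quasi-isometric to $U_S\rtimes\Lambda$ satisfies the hypotheses of Proposition \ref{euclid}.
\end{lem}

\begin{proof}
By Dirichlet's unit theorem, for each proper subset $J$ of $S$ there is a unit $\eta$ with $|\eta|_v<1$ for all $v\in J$. So Corollary \ref{contract} gives Property $\Lk$.

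An element of $U(K_v)$ with entries bounded by $e^L$ is brought into a fixed compact set by $O(L+1)$ conjugations by such a unit. Its word length is therefore $O(L+1)$. Hence the natural homomorphism
$$U_S\rtimes\Lambda\to\Lambda\times\prod_{v\in S}\GL_r(K_v)$$
is a quasi-isometric embedding. Finally, $\GL_r(K_v)$ is quasi-isometric to the product of a line with a symmetric space or a Euclidean building.
\end{proof}

We start with Theorem \ref{solv}. Its proof is a polynomial version of the Kaloujnine-Krasner embedding into an iterated wreath product.

\begin{proof}[{\rm\bf Proof of Theorem \ref{solv}}]
Let $\ell\ge1$ be the derived length of $G$. If $G$ is polycyclic, we represent it faithfully by integer matrices, using the Auslander-Swan theorem. The Zariski closure $\mathbf{G}$ of $G$ has derived length $\ell$. Choose a Levi decomposition $\mathbf{G}=N\rtimes R$ over $\Q$, where $N$ is the unipotent radical. The identity component of $R$ is a torus.

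Write $\mathbf{G}^{(i)}$ and $R^{(i)}$ for the derived series, starting at $i=0$, and set $N_i=N\cap\mathbf{G}^{(i)}$. The quotient $N_i/N_{i+1}$ is abelian and centralized by $R^{(i)}$. Choose an $R$-invariant rational complement $V_i$ to the Lie algebra of $N_{i+1}$ in that of $N_i$. Then
\begin{equation}\label{trivial}
R^{(i)}\text{ acts trivially on }V_0,\dots,V_i.
\end{equation}
The map $(x_0,\dots,x_{\ell-1})\mapsto\exp(x_0)\cdots\exp(x_{\ell-1})$ is an $R$-equivariant isomorphism of varieties $\prod V_i\to N$. Since $N_i/N_{i+1}$ is abelian, left translations of $N$ take the form
\begin{equation}\label{triang}
x_i\mapsto x_i+f_i(x_0,\dots,x_{i-1})\qquad(0\le i<\ell)
\end{equation}
in these coordinates. The $f_i$ are polynomial maps of degree less than a fixed integer $D\ge2$.

Give the coordinates of $V_i$ the weight $D^i$. Let $J$ be the set of all transformations \eqref{triang} in which $f_i$ has weighted degree less than $D^i$. It is a unipotent $\Q$-group containing $N$, and it acts faithfully on the polynomials of weighted degree $\le D^{\ell-1}$. The group $R$ acts on $J$ by conjugation, and $\mathbf{G}$ embeds in $J\rtimes R$.

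Let $J_i$ be the normal subgroup defined by $f_0=\dots=f_{i-1}=0$. The quotient $J_i/J_{i+1}$ is the additive group of the maps $f_i$, so it is centralized by $R^{(i)}$, by \eqref{trivial}. Therefore
\begin{equation}\label{derived}
[J_iR^{(i)},J_iR^{(i)}]\subset J_{i+1}R^{(i+1)}.
\end{equation}

Set $U=J_1$. Then $J=U\rtimes V_0$, where $V_0$ acts by translating $x_0$. Let the multiplicative group $\GL_1$ act by
$$\eta\cdot x=(x_0,\ \eta^Dx_1,\ \eta^{D^2}x_2,\ \dots).$$
The actions of $V_0$, $R$ and $\GL_1$ commute, so we can form
$$\mathbf{H}=U\rtimes(V_0\times R\times\GL_1).$$
Its derived subgroup lies in $J_1R^{(1)}$. By \eqref{derived}, $\mathbf{H}$ has derived length $\ell$. For $i\ge1$, every monomial of $f_i$ has smaller $\GL_1$-weight than $x_i$. So, in the basis of monomials, conjugation by $\eta$ multiplies each entry of $u-1$ by a positive power of $\eta$, for all $u\in U$.

Let $\Lambda'$ be the projection of $G$ to $V_0\times R$. It is finitely generated and virtually abelian. Fix bases of the $V_i$. Take $K=\Q$ and $\OO=\Z[1/P]$, where $P$ has at least $k+1$ prime factors and is chosen so that a finite symmetric generating set of $G$ acts on $\prod V_i$ with coefficients in $\OO$. Then
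$$H=U(\OO)\rtimes(\Lambda'\times\OO^\times)\subset\mathbf{H}(K)$$
contains $G$ and is a cocompact lattice in $U_S\rtimes(\Lambda'\times\OO^\times)$. It is $k$-Euclidean by Lemma \ref{arith} and Proposition \ref{euclid}.

If $G$ consists of integer matrices, it preserves a lattice in each of the rational representations $V_i$ of $\mathbf{G}/N$. Take bases of these lattices. Rescaling $x_0,x_1,\dots$ in turn clears the denominators of the $f_i$ for all the generators. We can then take for $\OO$ the ring of integers of a totally real field of degree $k+2$, and $H$ is polycyclic.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem \ref{trees}}]
After subdividing the tree and passing to a minimal subtree, $G$ is the fundamental group of a finite graph of virtually polycyclic groups, with edge inclusions of finite index.

\medskip
\noindent{\it Step 1: a representation.}
We construct $\rho:G\to\GL_r(\Q)$ whose restriction to each vertex group has finite kernel and has image virtually contained in $\GL_r(\Z)$.

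The largest finite normal subgroup of a virtually polycyclic group consists of the torsion elements with finitely many conjugates. These subgroups are thus compatible with the edge inclusions. Dividing by them, we may assume in this step that they are trivial.

Each vertex or edge group $A$ then has an algebraic hull \cite[Section~3]{BG}. This is a linear $\Q$-group $\mathbf{A}$ in which $A\subset\mathbf{A}(\Q)$ is Zariski dense, and whose unipotent radical contains its own centralizer and has dimension equal to the Hirsch length of $A$. The hull is unique up to a $\Q$-isomorphism fixing $A$, and $A$ is virtually contained in $\mathbf{A}(\Z)$.

The closure of an edge group in the hull of an adjacent vertex group is its own hull. So all the unipotent radicals are isomorphic to one group $N$. The choice of such an isomorphism and of a Levi $\Q$-subgroup embeds each vertex hull in the linear $\Q$-group $N\rtimes\Aut(N)$. Levi $\Q$-subgroups are conjugate under $N(\Q)$. Hence the two resulting embeddings of an edge hull are conjugate by a rational point of $N\rtimes\Aut(N)$. Adjust the embeddings to agree along a maximal subtree, and send the stable letters to conjugating elements. This defines $\rho$.

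\medskip
\noindent{\it Step 2: a triangular form.}
If $G_1$ has finite index in $G$, then $G$ embeds in a finite extension of a finite power of $G_1$, by permutations of the factors. The hypotheses of Proposition \ref{euclid} are stable under finite powers and finite extensions. So we are free to replace $G$ by a subgroup of finite index.

By Selberg's lemma, we may then assume that the Zariski closure $\mathbf{G}$ of $\rho(G)$ is connected, and that $\rho(G)$ is torsion-free modulo the solvable radical of $\mathbf{G}$. The vertex stabilizers are all commensurable, so the closures of their images have a common identity component, which is solvable and normal in $\mathbf{G}$. Their images are therefore finite modulo the radical, and hence lie in it.

Choose a rational basis in which the unipotent radical of $\mathbf{G}$ is block upper unitriangular and a Levi subgroup is block diagonal. Let $U$ be the group of all block upper unitriangular matrices. Let $\eta\in\Q^\times$ act on $U$ through the matrix with blocks $\eta^{-1}I,\eta^{-2}I,\dots$. It multiplies the block $(i,j)$ by $\eta^{j-i}$.

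Let $A_v$ be the finitely many vertex groups. The block diagonal parts of the $\rho(A_v)$ are commensurable, and central in the Levi subgroup. They generate a finitely generated abelian group $\Theta$, which preserves a lattice in each block. Take bases of these lattices, and conjugate by a suitable integer $\eta$. We can thus arrange that $\rho(A_v)\subset U(\Z)\rtimes\Theta\subset\GL_r(\Z)$ for all $v$.

Let $F$ be the free group on the stable letters. Let it act on $U$ through the block diagonal parts of their images. This action commutes with those of $\Theta$ and $\Q^\times$. Then $\rho$ lifts to a homomorphism, still written
$$\rho:G\to U(\Q)\rtimes(F\times\Theta\times\Q^\times),$$
which is unchanged on the $A_v$ and sends each stable letter $t$ into $U(\Q)\,t$.

\medskip
\noindent{\it Step 3: the overgroup.}
Choose finite quotients $\varphi_v:A_v\to\Phi_v$ such that $(\rho,\varphi_v)$ is injective on $A_v$. For an edge $e$ from $v$ to $w$, write $A_e\subset A_v$ and $t_eA_et_e^{-1}\subset A_w$, with $t_e=1$ on the maximal subtree. Let $A_e^0$ be the finite index subgroup of those $x\in A_e$ with $\varphi_v(x)=1$ and $\varphi_w(t_ext_e^{-1})=1$.

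Solvable subgroups of $\GL_r(\Z)$ are closed in the congruence topology \cite[Chapter~4]{Segal}. So there is an integer $M_0$ with the following property, for every edge $e$. Each element of $\rho(A_v)$ congruent to $1$ modulo $M_0$ lies in $\rho(A_e^0)$, and each such element of $\rho(A_w)$ lies in $\rho(t_eA_e^0t_e^{-1})$. Let $D$ be a common denominator for the matrices of all the $t_e^{\pm1}$, and set $M=M_0D^2$. Let $P$ be a product of $k+1$ distinct primes not dividing $M$, and set
$$\OO=\Z[1/P],\qquad B=U(\OO)\rtimes(\Theta\times\OO^\times).$$
Write $B(M)$ for the subgroup of elements whose three components are congruent to $1$ modulo $M$. It is normal and of finite index in $B$. By the choice of $D$,
$$B(MD^2)\subset\rho(t_e)B(M)\rho(t_e)^{-1}\subset B(M_0).$$

We now enlarge the graph of groups. At the vertex $v$ put $B_v=B\times\Phi_v$, which contains $A_v$ by means of $(\rho,\varphi_v)$. At the edge $e$ put
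$$B_e=\big\{\big(\rho(x)\beta,\ \varphi_v(x),\ \varphi_w(t_ext_e^{-1})\big)\;:\;x\in A_e,\ \beta\in B(M)\big\}.$$
Map $(b,y,y')\in B_e$ to $(b,y)\in B_v$ and to $(\rho(t_e)b\rho(t_e)^{-1},y')\in B_w$. Both images have finite index.

The choice of $M_0$ and the injectivity of $(\rho,\varphi_v)$ give
$$A_v\cap(B(M)\times\{1\})\subset A_e^0.$$
If the element of $B_e$ given by $(x,\beta)$ is trivial in $B_v$, then $x$ lies in this intersection, so the third component is trivial too. If its image is an element $z\in A_v$, then $x^{-1}z$ lies in this intersection, so $z\in A_e$. Thus $B_e\to B_v$ is injective, and its image meets $A_v$ exactly in $A_e$. The same argument applies at $w$. By the normal form theorem, $G$ embeds in the fundamental group $H$ of the enlarged graph of groups. The group $H$ is finitely generated, and its Bass-Serre tree $T$ is locally finite.

\medskip
\noindent{\it Step 4: the geometry.}
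The projections $B_v\to B$ extend $\rho$ to a homomorphism $H\to U(\Q)\rtimes(F\times\Theta\times\OO^\times)$. Let $\Lambda_0$ be the closure of the image of $H$ in $\Aut(T)\times F$. The stabilizer $\Lambda_v$ of a base vertex $v$ in $\Lambda_0$ is open, so it is the closure of the image of $B_v$. It is therefore compact, and maps trivially to $F$. So $\Lambda_0$ acts properly and cocompactly on $T$.

Let $S$ consist of the real place and the primes dividing $P$. We obtain a homomorphism
$$H\to U_S\rtimes(\Lambda_0\times\Theta\times\OO^\times).$$
Consider the open subgroup $U_S\rtimes(\Lambda_v\times\Theta\times\OO^\times)$. Its preimage is $B_v$, which maps with finite kernel onto a cocompact lattice in it. The image of $H$ meets all its cosets, because $H$ has dense image in $\Lambda_0$. Hence $H$ maps with finite kernel onto a cocompact lattice. Lemma \ref{arith} applies with $\Lambda'=\Lambda_0\times\Theta$.
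\end{proof}


\section{Proof of Theorem \ref{sharp}}\label{SharpSection}

We may assume that $|m|<|n|$. The identity $a^{nq+r}=ta^{mq}t^{-1}a^r$ shows, by induction, that $a^N$ has word length $O(\log N)$. Set $d=k+2$, and suppose that the rational cohomological dimension of $H$ is less than $d$. We shall show that $d$ suitable powers of $a$ behave like a basis of $\Z^d$ on the supports of small fillings.

Let $Y$ be a $k$-connected simplicial complex with a free cocompact action of $H$. Extend its rational chain groups in degrees $\le k+1$ to a free resolution $C_*$ of $\Q$ over $\Q H$. Write $B_j(H)=\Q[H^{j+1}]$ for the homogeneous bar resolution. By assumption $\Q$ has a projective resolution of length at most $k+1$. Factoring through it, we get an equivariant, augmentation-preserving chain map
$$\theta:C_*\to B_*(H)$$
which vanishes in degree $d$. We fix $\theta$.

Let $M$ be a large integer and set $a_i=a^{M^{i-1}}$ for $1\le i\le d$. The cubical chain complex $K_*$ of $\R^d$ is a free resolution of $\Q$ over the group algebra of $\Z^d=\langle x_1,\dots,x_d\rangle$. It has a basis $(e_J)$ indexed by the subsets of $\{1,\dots,d\}$, with
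$$\partial e_J=\sum_{i\in J}\pm(x_i-1)e_{J\smallsetminus\{i\}}.$$
Let $c_\emptyset$ be a fixed vertex of $Y$. For $1\le|J|<d$, choose by induction an integral $|J|$-chain $c_J$ in $Y$, of least norm, such that
\begin{equation}\label{koszul}
\partial c_J=\sum_{i\in J}\pm(a_i-1)c_{J\smallsetminus\{i\}},
\end{equation}
with the same signs. This is possible because the $a_i$ commute, so that the right-hand side is a reduced cycle. The $1$-chains have norm $O(\log M)$. By the polynomial filling bounds, all these chains have norm $(\log M)^{O(1)}$. For $|J|=d$, let $c_J\in C_d$ be any solution of \eqref{koszul}.

The chains $b_J=\theta(c_J)$ also satisfy \eqref{koszul}, and $b_J=0$ for $|J|=d$. Let $V\subset H$ be the set of elements occurring as a vertex in some $b_J$. Since $\theta$ is equivariant and $Y$ has finitely many orbits of cells, $|V|\le(\log M)^{O(1)}$. Fix $M$ so large that $d\,|V|<M$.

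Choose $\mu:H\to\Z$ with $\mu(ag)=\mu(g)+1$ for all $g$. Expand it in base $M$:
$$\mu(g)=\sum_{i=1}^d\psi_i(g)M^{i-1},\qquad 0\le\psi_i(g)<M\ \text{ for }i<d,\quad\psi_d(g)\in\Z.$$
Suppose that we add to $\mu$ a constant chosen uniformly in $\{0,\dots,M^{d-1}-1\}$. For given $g$ and $i<d$, the digit $\psi_i(g)$ then equals $M-1$ with probability $1/M$. So we may assume that $\psi_i(g)\neq M-1$ for all $g\in V$ and all $i<d$. Adding $M^{i-1}$ to $\mu(g)$ then causes no carry. In other words, the map $\Psi=(\psi_1,\dots,\psi_d):H\to\Z^d$ satisfies
$$\Psi(a_ig)=x_i\cdot\Psi(g)\qquad\text{for all }g\in V,\ 1\le i\le d.$$

Applying $\Psi$ to vertices gives a chain map $\Psi_*:B_*(H)\to B_*(\Z^d)$. By the last identity, $e_J\mapsto\Psi_*(b_J)$ defines a $\Z^d$-equivariant, augmentation-preserving chain map $K_*\to B_*(\Z^d)$. It vanishes in degree $d$. But such a map between free resolutions induces an isomorphism on $H_d(\Z^d;\Q)\simeq\Q$. This is a contradiction.\qed


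\end{document}
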